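\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\bf Neutrino dispersion in magnetized plasma\\ up to the critical field of the $W$ boson}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The one-loop dispersion law of a low-energy neutrino in a charge symmetric magnetized plasma is obtained without expansion in $eB/m_W^2$, $T/m_W$ or $m_e/m_W$. It is gauge independent and includes electrons, thermal $W$ bosons and the magnetized vacuum. For every $eB<m_W^2-m_e^2$, except one level-crossing value, the additional energy is negative and its magnitude grows with temperature. Near the critical field the effect ceases to be small. At weak coupling the neutrino light cone overturns before the $W$ bosons condense, and all soft neutrinos then drift along the field. We also merge the known weak and moderate field limits into one formula and correct a constant in the former.
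\end{abstract}

\section{Introduction.}

A hot plasma and a magnetic field both change the way a neutrino propagates, and both may have been present in the early Universe. Their effect is described by the self-energy operator $\Sigma(p)$, related to the forward amplitude by ${\cal M}(\nu\to\nu)=-\nu^\dagger\,\Sigma(p)\,\nu$. We consider a massless left-handed neutrino and use two-component spinors.\footnote{We set $c=\hbar=1$ and write $M=m_W$, $m=m_e$, $\beta=eB$, $g^2=4\sqrt2\,G_FM^2$. For $\nu_\mu$ and $\nu_\tau$, $m$ is the corresponding lepton mass.}

Let the field point along the third axis, $\vec p=(p_\perp,0,p_3)$ and $p^\pm=p_0\pm p_3$. With $(\sigma p)=p_0-\vec\sigma\vec p$ and $(\bar\sigma p)=p_0+\vec\sigma\vec p$, we write
\[
(\bar\sigma p)=\begin{pmatrix}p^+&p_\perp\\ p_\perp&p^-\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}\Sigma^+&\Sigma_\perp\\ \Sigma_\perp&\Sigma^-\end{pmatrix}.
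\]
The dispersion equation is
\begin{equation}
(p^+-\Sigma^+)(p^--\Sigma^-)=(p_\perp-\Sigma_\perp)^2 .
\label{eq:det}
\end{equation}
When $\Sigma$ is small, it gives the additional energy
\begin{equation}
\Delta E=\frac{1}{2E}\left(p^-\Sigma^++p^+\Sigma^--2p_\perp\Sigma_\perp\right),\qquad p_0=E=|\vec p\,| .
\label{eq:dE}
\end{equation}

For the charge symmetric plasma, $\Delta E$ was found at zero field in~\cite{NR} and in a weak field in~\cite{EGR,EKL}. Mikheev and Narynskaya~\cite{MN} wrote the contribution of the plasma electrons and positrons as (see also~\cite{EI,BBS})
\begin{align}
\frac{\Delta E}{E}=-\frac{2\sqrt2\,G_F\beta}{\pi^2M^2}\,{\sum_{n\ge0}}'\int\frac{dk_3\,f_F(\omega_n)}{\omega_n}
\Big[&\omega_n^2+k_3^2\cos^2\phi+n\beta\sin^2\phi\nonumber\\
&-\delta_{n0}\,(\omega_n^2+k_3^2)\cos\phi\Big].
\label{eq:MN}
\end{align}
Here $\phi$ is the angle between $\vec p$ and the field, $\omega_n^2=k_3^2+m^2+2n\beta$, $f_{F,B}(\omega)=(e^{\omega/T}\pm1)^{-1}$, and the prime gives the term $n=0$ the weight $1/2$. The vacuum contribution is known to the same accuracy~\cite{KMRV,Erdas09}. These formulas are leading terms in $1/M^2$ and require $\beta,\,T^2\ll M^2$.

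Unexpanded representations of $\Sigma$ also exist, as multiple proper-time integrals \cite{Borisov,EKL,EI,Eminov} and as double sums over Landau levels \cite{Perez,EFI}. To our knowledge, explicit dispersion laws for the hot charge symmetric plasma have been extracted from them only for $\beta\ll M^2$. The neighbourhood of the critical field $\beta=M^2$, where the $W$ bosons condense~\cite{AO}, was studied in~\cite{Perez} with the lowest Landau levels. The dispersion equation was solved there for a cold dense plasma, and the effect found is proportional to the chemical potential.

This leaves open how a neutrino moves in a hot plasma when the field is comparable with $M^2$. A large effect can be expected, because the field lowers one tower of $W$ levels until it meets the electron levels.

Below we obtain the low-energy dispersion law exactly in $\beta$, $T$ and $m$, Eqs.~(\ref{eq:main})--(\ref{eq:Avac}). Like (\ref{eq:MN}), it contains only single sums. We prove that $\Delta E<0$ and examine the limiting cases. We then solve (\ref{eq:det}) near the critical field, where the neutrino light cone turns out to overturn. All calculations are made at one loop in the broken phase, with $0<\beta<M^2-m^2$.

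\section{The neutrino self-energy operator $\Sigma(p)$ at arbitrary field and temperature.}

The $Z$ tadpole vanishes, since the vector and axial currents have zero average in a charge symmetric plasma. The $\nu Z$ loop does not depend on the field. It is obtained from the $eW$ loop by the substitution
\begin{equation}
\beta,\,m\to0,\qquad M\to m_Z,\qquad g^2\to g^2m_Z^2/(2m_W^2).
\label{eq:Zrule}
\end{equation}
It remains to compute the charged loops. They follow from the Lagrangian
\[
{\cal L}=\frac{g}{\sqrt2}\Big[e_L^\dagger(\bar\sigma W)\,\nu+\frac mM\,e_R^\dagger\,\nu\,\Phi\Big]+{\rm h.c.},\qquad
(\bar\sigma W)=\begin{pmatrix}W^0+W^3&\sqrt2\,W_{(+1)}\\ \sqrt2\,W_{(-1)}&W^0-W^3\end{pmatrix},
\]
where $\Phi$ is the charged Goldstone boson and $W_{(S)}$ has spin projection $S$ on the field.

The fields $e$, $W$ and $\Phi$ all carry charge $-e$, so they share the kinetic momentum $P=(k_0,\Pi_1,\Pi_2,k_3)$. Here $\Pi_1-i\Pi_2=\sqrt{2\beta}\,\hat a$ and $[\hat a,\hat a^\dagger]=1$. Put
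\[
K=(m^2-P^2+\beta\sigma_3)^{-1},\qquad D_S=(M^2-Q^2+2\beta S)^{-1},\qquad Q=P-p .
\]
Up to a common factor, the propagators of $e_L$ and $e_R$ are $(\sigma P)K$ and $(\bar\sigma P)K$. In the background Feynman gauge~\cite{EF}, $W_{(\pm1)}$ has the propagator $D_{\pm1}$, $W^3$ and $\Phi$ have $D_0$, and $W^0$ has $-D_0$. Denoting the $W$ propagator by $G^{\nu\mu}$, we have
\begin{equation}
\Sigma=-\frac{g^2}{2}\Big\langle\bar\sigma_\mu(\sigma P)K\,\bar\sigma_\nu\,G^{\nu\mu}+2\lambda\,(\bar\sigma P)K D_0\Big\rangle,
\qquad \lambda=\frac{m^2}{2M^2},
\label{eq:loop}
\end{equation}
\[
\langle X\rangle=\frac{\beta}{2\pi}\;T\sum_{k_0}\int\frac{dk_3}{2\pi}\;{\rm tr}\,X .
\]
The trace runs over the oscillator states, $\beta/2\pi$ is their degeneracy per unit area, and $k_0=i\pi T(2j+1)$. After the summation, $p_0$ is continued to the upper half-plane.

We first check that $\Delta E$ is gauge independent. This was shown for $\beta\ll M^2$ in~\cite{EI}. In the background $R_\xi$ gauge~\cite{EF}, $G^{\nu\mu}$ gains the term $Q^\nu YQ^\mu/M^2$ and the $\Phi$ propagator gains $-Y$, where
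\[
Y=(M^2-Q^2)^{-1}-(\xi M^2-Q^2)^{-1}.
\]
The operator $K$ commutes with $(\sigma P)$ and $(\bar\sigma P)$, and $(\bar\sigma P)(\sigma P)K=m^2K-1$. By cyclicity of the trace,
\begin{align*}
\delta\Sigma&=-\frac{g^2}{2M^2}\Big\langle\big[(\bar\sigma Q)(\sigma P)K(\bar\sigma Q)-m^2(\bar\sigma P)K\big]Y\Big\rangle\\
&=-\frac{g^2}{2M^2}\Big\langle\big[-(\bar\sigma Q)+(\bar\sigma p)-m^2\{K,(\bar\sigma p)\}+(\bar\sigma p)(\sigma P)K(\bar\sigma p)\big]Y\Big\rangle .
\end{align*}
The first term is odd in $Q$ and drops out. Each of the others has a factor $(\bar\sigma p)$ on the left or on the right, which annihilates the free neutrino spinor. Hence (\ref{eq:dE}) does not depend on $\xi$.

Multiplying out the matrices in (\ref{eq:loop}), with $K={\rm diag}(K_\uparrow,K_\downarrow)$, gives
\begin{gather*}
\Sigma^+=-g^2\big\langle k^+(K_\downarrow D_{-1}+\lambda K_\uparrow D_0)\big\rangle,\qquad
\Sigma^-=-g^2\big\langle k^-(K_\uparrow D_{+1}+\lambda K_\downarrow D_0)\big\rangle,\\
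\Sigma_\perp=-g^2(1+\lambda)\sqrt{2\beta}\,\big\langle \hat a\,K_\downarrow D_0\big\rangle .
\end{gather*}
The squared masses of the electron and boson levels, and their differences, are
\[
a_n=m^2+2n\beta,\qquad b_l=M^2+(2l-1)\beta,\qquad d_{nl}=b_l-a_n .
\]
The oscillator number is $n$ for a spin-down electron, $n-1$ for a spin-up electron, and $l-1-S$ for a boson. The shift $\Pi_1\to\Pi_1-p_\perp$ is produced by a displacement operator with the matrix elements
\[
I_{nl}=\langle n|\,e^{\rho(\hat a^\dagger-\hat a)}|l\rangle,\qquad \rho=p_\perp/\sqrt{2\beta}.
\]
These are the usual Laguerre functions, taken to be zero if an index is negative. We arrive at a representation of the type used in~\cite{Perez,EFI}:
\begin{align}
\Sigma^+&=\frac{g^2\beta}{2\pi}\sum_{n,l\ge0}\big(I_{nl}^2+\lambda I_{n-1,l-1}^2\big)\,J_{nl}[k^+],\nonumber\\
\Sigma^-&=\frac{g^2\beta}{2\pi}\sum_{n,l\ge0}\big(I_{n-1,l-2}^2+\lambda I_{n,l-1}^2\big)\,J_{nl}[k^-],\label{eq:exact}\\
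\Sigma_\perp&=\frac{g^2\beta}{2\pi}\,(1+\lambda)\sum_{n,l\ge0}\sqrt{2n\beta}\;I_{n,l-1}I_{n-1,l-1}\,J_{nl}[1].\nonumber
\end{align}
Here $J_{nl}[\chi]$ is the two-dimensional loop
\[
J_{nl}[\chi]=-T\sum_{k_0}\int\frac{dk_3}{2\pi}\,\frac{\chi(k)}{(a_n-k_\parallel^2)\,(b_l-(k-p)_\parallel^2)},\qquad k_\parallel^2=k^+k^- .
\]
Its vacuum part is found with a Feynman parameter, and its thermal part from the residues at the four poles:
\begin{align}
J_{nl}[\chi]=&-\frac1{4\pi}\int_0^1\frac{\chi(up)\,du}{a_n+u\,d_{nl}-u(1-u)p_\parallel^2}\label{eq:J}\\
&+\sum_{s=\pm1}\int\frac{dk_3}{4\pi}\left[\frac{f_F(\omega)}{\omega}\,\frac{\chi(sk)}{d_{nl}+2s(kp)-p_\parallel^2}
+\frac{f_B(\Omega)}{\Omega}\,\frac{\chi(p+sq)}{d_{nl}+2s(qp)+p_\parallel^2}\right].\nonumber
\end{align}
In the second line $k=(\omega,k_3)$ and $q=(\Omega,k_3)$, with $\omega^2=k_3^2+a_n$, $\Omega^2=k_3^2+b_l$ and $(kp)=\omega p_0-k_3p_3$.

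We regularize the vacuum part by the Pauli--Villars method. That is, we subtract the same expression with $M$ in $b_l$ replaced by a large mass $\Lambda$. The divergence at $\Lambda\to\infty$ is proportional to $(\bar\sigma p)$ and only renormalizes the neutrino field.

\section{The additional energy of a low-energy neutrino.}

We now expand (\ref{eq:exact}) to first order in $p$, keeping all other parameters arbitrary. The regularized vacuum part is analytic near $p=0$. The thermal part has threshold singularities at arbitrarily small real $E$, which come from exponentially rare high levels. We therefore take $E\to0$ along a ray $\arg E=\theta$ with $0<\theta<\pi$. The result does not depend on $\theta$.

On such a ray the expansion can be made term by term. Suppose first that no $d_{nl}$ vanishes. The numbers $|d_{nl}|$ are then bounded away from zero, and $|d_{nl}\pm2(kp)|\ge|d_{nl}|\sin\theta$. So all thermal denominators exceed $\frac12|d_{nl}|\sin\theta$ in modulus at small $|E|$. Further, the Taylor series of $I_{nl}$ is majorized by that of $\langle n|e^{|\rho|(\hat a^\dagger+\hat a)}|l\rangle$, and
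\[
\sum_l\langle n|e^{|\rho|(\hat a^\dagger+\hat a)}|l\rangle^2=e^{2|\rho|^2}L_n(-4|\rho|^2)\le e^{2|\rho|^2+4|\rho|\sqrt n}.
\]
At small $|E|$ the Boltzmann factor $e^{-\sqrt{2n\beta}/T}$ overcomes this growth. The same holds for the boson terms with $n\leftrightarrow l$, so dominated convergence applies. The case $d_{nl}=0$ is treated after Eq.~(\ref{eq:Avac}).

To first order in $\rho$, the nonzero overlaps are $I_{nn}=1$ and $I_{n,n-1}=-I_{n-1,n}=\rho\sqrt n$. Thus only $l=n$ and $l=n+1$ survive, and $d_{nl}$ takes just two values,
\[
d_\pm=M^2-m^2\pm\beta .
\]
Introduce the one-dimensional thermal integrals, with $\omega^2=k^2+a$,
\[
t_{F,B}(a)=\int\limits_{-\infty}^{\infty}\frac{dk}{2\pi}\,\frac{f_{F,B}(\omega)}{\omega},\qquad
h_{F,B}(a)=\int\limits_{-\infty}^{\infty}\frac{dk}{2\pi}\,\frac{\omega^2+k^2}{\omega}\,f_{F,B}(\omega).
\]
The function $h$ is the enthalpy of a one-dimensional gas whose pressure has the derivative $-t/2$ with respect to $a$. Therefore
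\begin{equation}
\partial_a h=-\tfrac12\,T\,\partial_T t .
\label{eq:ht}
\end{equation}
With $t=t_F(a_n)+t_B(b_l)$, $h=h_F(a_n)+h_B(b_l)$ and $d=d_{nl}$, the expansion of (\ref{eq:J}) is
\begin{equation}
J_{nl}[k^\pm]=-\frac{h\,p^\mp+a_n t\,p^\pm}{d^2}-\frac{p^\pm}{4\pi}\int_0^1\frac{u\,du}{a_n+ud},\qquad
J_{nl}[1]=\frac td-\frac1{4\pi}\int_0^1\frac{du}{a_n+ud}.
\label{eq:Jlin}
\end{equation}
We have used $2k^\pm(kp)=(k^\pm)^2p^\mp+a_np^\pm$. In the boson term the corresponding $b_l$ combines with the $p^\pm$ in the numerator to give $b_l-d=a_n$.

Substituting (\ref{eq:Jlin}) into (\ref{eq:exact}) and (\ref{eq:dE}), and adding the $\nu Z$ loop by the rule (\ref{eq:Zrule}), we obtain the general expression
\begin{equation}
\boxed{\;\frac{\Delta E}{E}=-A_+(1+\cos\phi)^2-A_-(1-\cos\phi)^2-(A_\perp+A_{\rm vac})\sin^2\phi-A_Z\;}
\label{eq:main}
\end{equation}
with the thermal coefficients
\begin{align}
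A_\pm&=\frac{g^2\beta}{4\pi d_\pm^2}\sum_{n\ge0}c_n^\pm\,\big[h_F(a_n)+h_B(a_n+d_\pm)\big],\label{eq:Apm}\\
A_\perp&=\frac{g^2\beta}{4\pi}\sum_{n\ge0}\left[a_n\Big(\frac{c_n^-t_n^-}{d_-^2}+\frac{c_n^+t_n^+}{d_+^2}\Big)
+2n(1+\lambda)\Big(\frac{t_n^-}{d_-}-\frac{t_n^+}{d_+}\Big)\right],\label{eq:Aperp}\\
A_Z&=\frac{g^2}{4\pi M^2m_Z^2}\int_0^\infty da\,\big[h_F(a)+h_B(a+m_Z^2)\big].\label{eq:AZ}
\end{align}
Here
\[
t_n^\pm=t_F(a_n)+t_B(a_n+d_\pm),\qquad c_0^-=1,\qquad c_0^+=\lambda,\qquad c_n^\pm=1+\lambda\quad(n\ge1).
\]

For the vacuum coefficient, put $z_\pm=(m^2+ud_\pm)/2\beta$. The same substitution gives
\[
A_{\rm vac}=\frac{g^2}{32\pi^2}\int_0^1\! du\sum_{n\ge0}\left[\frac{c_n^-u-2n(1+\lambda)}{n+z_-}+\frac{c_n^+u+2n(1+\lambda)}{n+z_+}\right]-(M\to\Lambda).
\]
Since $z_+-z_-=u$, the square bracket equals
\[
(1+\lambda)(z_++z_-)\Big(\frac1{n+z_-}-\frac1{n+z_+}\Big)-\delta_{n0}\Big(\frac u{z_+}+\frac{\lambda u}{z_-}\Big).
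\]
The sum over $n$ is a difference of digamma functions $\psi$. For the regulator it tends to $2u(1+\lambda)$ as $\Lambda\to\infty$. Hence
\begin{equation}
A_{\rm vac}=\frac{g^2}{32\pi^2}\int_0^1\! du\,\Big\{(1+\lambda)\Big[(z_++z_-)\big(\psi(z_+)-\psi(z_-)\big)-2u\Big]-\frac u{z_+}-\frac{\lambda u}{z_-}\Big\}.
\label{eq:Avac}
\end{equation}

It remains to consider the level crossings $d_{n,n-j}=0$. They occur at $\beta=(M^2-m^2)/(2j+1)$ with $j\ge1$. For such a pair $J=O(1/E)$, while the overlap factors are $O(E^{2j})$ or smaller. So (\ref{eq:main}) is unchanged for $j\ge2$. For $j=1$ only $\Sigma^+$ is affected. Using $I_{n,n-1}^2\simeq n\rho^2$ and $f_F+f_B=1/\sinh(\omega/T)$, we find that exactly at $\beta=(M^2-m^2)/3$ the right-hand side of (\ref{eq:main}) acquires the resonant term
\begin{equation}
\frac{g^2\sin^2\phi\,(1-\cos\phi)}{32\pi^2}\sum_{n\ge1}\big[n+\lambda(n-1)\big]\int\frac{dk_3}{\omega_n\sinh(\omega_n/T)}\;\frac{\omega_n+k_3}{\omega_n-k_3\cos\phi}.
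\label{eq:res}
\end{equation}
This one value of the field is excluded in what follows.

\medskip
Eq.~(\ref{eq:main}) has the following general property. \emph{For every field, direction and $T>0$, the additional energy is negative and $|\Delta E|$ increases with $T$.}

Indeed, $A_\pm$, $A_Z$ and the first part of $A_\perp$ are sums of positive terms that increase with $T$. The same is true of $t_n^-/d_--t_n^+/d_+$, because $0<d_-<d_+$ and both $t_B$ and
\[
\partial_Tt_B=\int\frac{dk}{2\pi T^2}\,f_B(1+f_B)
\]
decrease with the mass. For the vacuum term we integrate the inequality $\psi'(z)>1/z+1/(2z^2)$ from $z_-$ to $z_+$ and use the convexity of $1/z$:
\[
\psi(z_+)-\psi(z_-)>\frac{2u}{z_++z_-}+\frac{u}{2z_+z_-}.
\]
The integrand of (\ref{eq:Avac}) therefore exceeds $\frac12(1-\lambda)\,u\,(1/z_--1/z_+)>0$, which completes the proof. By (\ref{eq:ht}) we also have $A_->A_+$. So a neutrino moving against the field is always slower than one moving along it.

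To compare with (\ref{eq:MN}), keep only the terms with $f_F$ and set $\lambda=0$, $d_\pm=M^2\pm\beta$. Since $1/d_--1/d_+=2\beta/(d_-d_+)$, every term is positive and carries one of the factors $d_+^{-2}$, $d_-^{-2}$ or $(d_-d_+)^{-1}$. Replacing all three by $M^{-4}$ reproduces (\ref{eq:MN}) exactly. Thus, up to corrections in $m^2/M^2$, the ratio of the full electron contribution to (\ref{eq:MN}) lies between $(1+\beta/M^2)^{-2}$ and $(1-\beta/M^2)^{-2}$. The bounds are reached at $\phi=0$ and $\phi=\pi$.

The general formulas simplify under the following conditions.

\begin{itemize}

\item Weak and moderate fields together,
\[
M^2\gg T^2\gg\beta,\ m^2,\qquad \beta/m^2\ \mbox{arbitrary}.
\]
After the $u$ integrations in (\ref{eq:Jlin}), $t_F(a)$ and $\ln a$ appear only in the combination $t_F(a)+(\ln a)/4\pi$. Its Matsubara representation,
\[
\partial_a\Big[t_F(a)+\frac{\ln a}{4\pi}\Big]=\frac T4\sum_{j=-\infty}^{\infty}\big[\pi^2T^2(2j+1)^2+a\big]^{-3/2},
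\]
shows that it is smooth at $a=0$. By (\ref{eq:ht}), so is $h_F$. Apply the Euler--Maclaurin formula
\[
2\beta\,{\sum_{n\ge0}}'F(a_n)=\int_{m^2}^\infty F(a)\,da-\frac{\beta^2}{3}F'(m^2)+\dots
\]
to the sum of the vacuum and plasma terms. It gives an expansion in $\beta$ whose coefficients are smooth in $m^2\ge0$ and whose remainder is uniform as $m\to0$. We may therefore compute the coefficients at $\beta\ll m^2$ and then let $m\to0$.

For this we need the standard small-mass limit~\cite{DJ}
\[
4\pi\,t_F(m^2)\simeq L_T=\ln\frac{\pi^2T^2}{m^2}-2\gamma_E=\ln\frac{T^2}{m^2}+1.135,
\]
together with $m^2t_F'(m^2)\to-1/4\pi$, $h_F(0)=\pi T^2/6$, $h_F'(0)=-1/4\pi$ and
\[
\int_0^\infty h_F\,da=2\int_0^\infty a\,t_F\,da=\frac{7\pi^3T^4}{45}.
\]
Taking $F=h_F$, $(a-m^2)t_F$ and $m^2t_F$ in turn, we get
\begin{align*}
A_\pm&=\frac{g^2}{8(M^2\pm\beta)^2}\Big[\frac{7\pi^2T^4}{45}\mp\frac{\beta T^2}{6}+\frac{\beta^2}{12\pi^2}\Big],\\
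A_\perp&=\frac{g^2}{M^4}\Big[\frac{7\pi^2T^4}{180}\Big(1+\frac{2\beta^2}{M^4}\Big)+\frac{\beta^2}{48\pi^2}\,(1-2L_T)\Big].
\end{align*}
The large-$z$ expansion of (\ref{eq:Avac}) gives, in agreement with~\cite{KMRV},
\[
A_{\rm vac}=\frac{g^2\beta^2}{48\pi^2}\int_0^1\frac{u(1+u)(2+u)\,du}{(m^2+uM^2)^2}=\frac{g^2\beta^2}{24\pi^2M^4}\Big(\ln\frac{M^2}{m^2}+\frac34\Big).
\]
Up to terms $O(m^2)$, $O(\beta^3)$ and terms suppressed by $e^{-M/T}$, the total is
\begin{align}
\frac{\Delta E}{E}=-\frac{\sqrt2\,G_F}{3M^2}\bigg\{&\frac{7\pi^2T^4}{15}\Big(2+\frac{M^2}{m_Z^2}\Big)-\beta T^2\cos\phi\,\Big(1+\frac{28\pi^2T^2}{15M^2}\Big)\nonumber\\
&+\frac{\beta^2}{2\pi^2}\Big[1+\sin^2\phi\,\Big(\ln\frac{M^2}{\pi^2T^2}+2\gamma_E+\frac34\Big)\Big]\label{eq:weak}\\
&+\beta^2\Big[\frac{T^2}{M^2}(1+\cos^2\phi)+\frac{7\pi^2T^4}{15M^4}(5+\cos^2\phi)\Big]\bigg\}.\nonumber
\end{align}
The cancellation of $\ln m$ in a weak field was noticed in~\cite{KMRV}. Eq.~(\ref{eq:weak}) shows that, to this order, all dependence on $\beta/m^2$ cancels. It also supplies the power corrections in $T^2/M^2$.

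The logarithmic bracket in (\ref{eq:weak}) equals $\ln(M^2/T^2)-0.385$. In a moderate field this agrees with the vacuum constant of~\cite{KMRV} and the plasma constant of~\cite{MN}, since $2.542-2.93\simeq-0.39$. In a weak field the plasma constant is the one in $L_T$, so the value $0.635$ given in~\cite{MN} should read $1.135$.

\item A strong field of any size below the critical one,
\[
M^2>\beta\gg T^2 ,\qquad m\to0 .
\]
Up to exponentially small terms, only $n=0$ contributes to the thermal sums:
\begin{equation}
\frac{\Delta E}{E}=-\frac{g^2\beta\,(1-\cos\phi)^2}{4\pi(M^2-\beta)^2}\Big[\frac{\pi T^2}{6}+h_B(M^2-\beta)\Big]-A_{\rm vac}\sin^2\phi-A_Z .
\label{eq:strong}
\end{equation}
For $\beta\ll M^2$ the first term is the ground-level term of~\cite{MN}. As $\beta\to M^2$ it develops a double pole. At the same time $h_B\to\pi T^2/3$, so the thermal $W$ bosons contribute twice as much as the electrons, even though $T\ll M$.

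\item Motion along the field, $\phi=0$ (upper sign) or $\phi=\pi$ (lower sign), at any energy. Now $\rho=p_\parallel^2=0$, so no expansion is needed. The vacuum part drops out of (\ref{eq:dE}). Taking $y=k^\mp$ or $q^\mp$ as the variable in (\ref{eq:J}), we find for the charged loops
\begin{equation}
\Delta E=-\frac{g^2\beta E}{2\pi^2}\sum_{n\ge0}c_n^\pm\int_0^\infty
\frac{f_F\big(\frac y2+\frac{a_n}{2y}\big)+f_B\big(\frac y2+\frac{a_n+d_\pm}{2y}\big)}{d_\pm^2-4(E+i0)^2y^2}\;y\,dy .
\label{eq:parallel}
\end{equation}
The pole is the $W$ resonance, shifted by the magnetic moment of the $W$. Eq.~(\ref{eq:main}) is recovered when $2Ey\ll d_\pm$ for thermal values of $y$.

\end{itemize}

\section{The neutrino dispersion near the critical field.}

Let $m=0$ and $d=d_-=M^2-\beta$. By (\ref{eq:Apm}), $A_-$ is of order unity when $d$ is of order $g$. Then (\ref{eq:dE}) is no longer sufficient, and (\ref{eq:det}) must be solved. This can be done exactly in the weak-coupling limit
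\begin{equation}
g\to0,\qquad d/g,\quad p_\mu/g,\quad T,\quad M,\quad m_Z\quad\mbox{fixed},
\label{eq:scal}
\end{equation}
with $p_0$ continued from the upper half-plane as before.

In this limit $\rho=O(g)$, and only the parts of $\Sigma$ of order $g$ matter in (\ref{eq:det}). The thermal terms with $l\ne n$ and the $\nu Z$ loop have denominators of order unity, and are at most $O(g^2)$. The renormalized vacuum part is also $O(g^2)$, its largest term being $-g^2\beta p^+/(8\pi^2d)$ in $\Sigma^+$. The gauge-dependent part $\delta\Sigma$ is negligible too, since at $m=0$ it is $O(g^2p)+O(g^2p^2/d)$.

For $l=n$ the thermal denominators are $O(g)$, so $g^2J_{nn}=O(g)$. This quantity is multiplied by overlaps of order $1$ in $\Sigma^+$, $\rho$ in $\Sigma_\perp$ and $\rho^2$ in $\Sigma^-$. Hence only $\Sigma^+$ survives. Since $b_n\to a_n$, its electron and boson terms combine into
\begin{equation}
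\Sigma^+=-\frac{g^2\beta}{2\pi^2}\sum_{n\ge0}\int\frac{dk_3}{\omega_n\sinh(\omega_n/T)}\;\frac{k^+\,(kp)}{d^2-4(kp)^2}.
\label{eq:crit}
\end{equation}

An imaginary part requires $2|(kp)|=d$, and therefore $\omega_n\ge d/[2(|p_0|+|p_3|)]$. For soft neutrinos, $p_\mu/d\to0$, it is exponentially small, and (\ref{eq:crit}) becomes
\begin{equation}
\Sigma^+=-\frac{g^2}{d^2}\,(\varepsilon\,p_0-{\cal P}\,p_3),\qquad
\{\varepsilon,\,{\cal P}\}=\frac{\beta}{2\pi^2}\sum_{n\ge0}\int\frac{dk_3\;\{\omega_n^2,\,k_3^2\}}{\omega_n\sinh(\omega_n/T)}.
\label{eq:critlin}
\end{equation}
The same result follows from (\ref{eq:Jlin}), where the two limits are taken in the opposite order. The quantities $\varepsilon\ge{\cal P}>0$ are the energy density and the longitudinal pressure of the spin-down electrons, the $W^-$ bosons with $S=-1$, and their antiparticles.

With (\ref{eq:critlin}), the dispersion equation (\ref{eq:det}) takes the form
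\begin{equation}
\boxed{\;(p_0-p_3)(p_0-v\,p_3)=\kappa\,p_\perp^2,\qquad v=\frac{g^2{\cal P}-d^2}{g^2\varepsilon+d^2},\qquad \kappa=\frac{d^2}{g^2\varepsilon+d^2}\;}
\label{eq:cone}
\end{equation}
Its solution is a tilted cone, the same for neutrinos and antineutrinos:
\[
p_0=\frac{1+v}{2}\,p_3\pm\sqrt{\frac{(1-v)^2}{4}\,p_3^2+\kappa\,p_\perp^2}\;.
\]
The group velocity $\vec V=\partial p_0/\partial\vec p$ lies on the ellipsoid
\[
V_\perp^2=\frac{4\kappa}{(1-v)^2}\,(1-V_3)(V_3-v),\qquad v\le V_3\le1 .
\]
The motion is causal. The inequality $\varepsilon\ge{\cal P}$ gives $2\kappa\le1-v$, and $v>-1$ gives $2(V_3-v)\le(1-v)(1+V_3)$. Together they imply $V_\perp^2\le1-V_3^2$.

Far from the critical field $v\to-1$ and $\kappa\to1$, which is the ordinary light cone. As the field grows, the neutrino moving against it slows down. It stops at
\begin{equation}
eB_*=M^2-g\sqrt{\cal P}\,,
\label{eq:Bstar}
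\end{equation}
where ${\cal P}$ is evaluated at $\beta=M^2$. This field lies below the threshold of $W$ condensation.

For $B>B_*$ we have $v>0$. \emph{Every soft neutrino and antineutrino then drifts along the field, whatever the direction of its momentum.} The states of zero energy near $\vec p=0$ form the cone $\kappa p_\perp^2=vp_3^2$ instead of a single point. In solids such an overturned cone is called a type-II Weyl point~\cite{Sol}.

For $T\ll M$ only $n=0$ contributes, so $\varepsilon={\cal P}=M^2T^2/4$ and
\begin{equation}
eB_*=M^2-\frac{gMT}{2},\qquad v=\frac{g^2M^2T^2-4d^2}{g^2M^2T^2+4d^2}.
\label{eq:lowT}
\end{equation}

The effect arises because at $d=0$ each spin-down electron level is degenerate with a $W$ level, as in a supersymmetric gas. Accordingly, for $d^2\ll g^2{\cal P}$ the velocity $v$ tends to ${\cal P}/\varepsilon$, the known velocity of supersymmetric sound~\cite{LS,KY}. Related soft neutrino modes were found without a field, at electroweak temperatures, in~\cite{Boy,Miura}. That medium is isotropic, so it has no tilt and no drift.

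Eq.~(\ref{eq:cone}) is derived from the one-loop operator, and for higher loops we have only a power-counting estimate. Hard loops shift the squared masses by $O(g^2)$. The soft $W$ bosons on the lowest level shift them by an amount of order $g^2\beta T/\sqrt d=O(g^{3/2})$. Both shifts are small compared with $d=O(g)$, so we expect relative corrections of order $g^{1/2}$, or $(gM/T)^{1/2}$ for $T\ll M$. For the physical coupling this parameter is not small, and (\ref{eq:Bstar}) then gives only an indication of where the cone overturns.

\section{Conclusion.}

We have extended the dispersion law (\ref{eq:MN}) of a low-energy neutrino from $eB,\,T^2\ll m_W^2$ to all fields $eB<m_W^2-m_e^2$ and all temperatures in the broken phase. The one-loop result (\ref{eq:main})--(\ref{eq:Avac}) is gauge independent and exact in the field, the temperature and the lepton mass. The additional energy is negative and grows in magnitude with $T$. The only exceptional field is $eB=(m_W^2-m_e^2)/3$, where a level crossing adds the term (\ref{eq:res}). The weak and moderate field limits are both described by the single formula (\ref{eq:weak}).

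Near the critical field the plasma changes the neutrino velocity by an amount of order unity. In the weak-coupling limit the one-loop dispersion law is the tilted cone (\ref{eq:cone}), fixed by the energy density and pressure of the polarized electrons and $W$ bosons. The cone overturns at $eB_*=m_W^2-g\sqrt{\cal P}$, and above this field no soft neutrino can move against the field.

\begin{thebibliography}{99}

\bibitem{NR}
D.~N\"otzold, G.~Raffelt, Nucl. Phys. B \textbf{307}, 924 (1988).

\bibitem{EGR}
P.~Elmfors, D.~Grasso, G.~Raffelt, Nucl. Phys. B \textbf{479}, 3 (1996).

\bibitem{EKL}
A.~Erdas, C.~W.~Kim, T.~H.~Lee, Phys. Rev. D \textbf{58}, 085016 (1998).

\bibitem{MN}
N.~V.~Mikheev, E.~N.~Narynskaya, arXiv:0812.0519.

\bibitem{EI}
A.~Erdas, C.~Isola, arXiv:hep-ph/0005192.

\bibitem{BBS}
A.~Bravo Garc\'{\i}a, K.~Bhattacharya, S.~Sahu, arXiv:0706.3921.

\bibitem{KMRV}
A.~V.~Kuznetsov, N.~V.~Mikheev, G.~G.~Raffelt, L.~A.~Vassilevskaya, Phys. Rev. D \textbf{73}, 023001 (2006).

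\bibitem{Erdas09}
A.~Erdas, arXiv:0908.4297.

\bibitem{Borisov}
A.~V.~Borisov, V.~Ch.~Zhukovskii, A.~V.~Kurilin, A.~I.~Ternov, Sov. J. Nucl. Phys. \textbf{41}, 473 (1985).

\bibitem{Eminov}
P.~A.~Eminov, arXiv:1510.03280.

\bibitem{Perez}
A.~P\'erez Mart\'{\i}nez, A.~Am\'ezaga Hechavarr\'{\i}a, D.~Oliva Ag\"uero, H.~P\'erez Rojas, S.~Rodr\'{\i}guez Romo, arXiv:hep-ph/9705232.

\bibitem{EFI}
E.~Elizalde, E.~J.~Ferrer, V.~de la Incera, Phys. Rev. D \textbf{70}, 043012 (2004).

\bibitem{AO}
J.~Ambj{\o}rn, P.~Olesen, Nucl. Phys. B \textbf{315}, 606 (1989).

\bibitem{EF}
A.~Erdas, G.~Feldman, Nucl. Phys. B \textbf{343}, 597 (1990).

\bibitem{DJ}
L.~Dolan, R.~Jackiw, Phys. Rev. D \textbf{9}, 3320 (1974).

\bibitem{Sol}
A.~A.~Soluyanov et al., Nature \textbf{527}, 495 (2015).

\bibitem{LS}
V.~V.~Lebedev, A.~V.~Smilga, Nucl. Phys. B \textbf{318}, 669 (1989).

\bibitem{KY}
P.~Kovtun, L.~G.~Yaffe, Phys. Rev. D \textbf{68}, 025007 (2003).

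\bibitem{Boy}
D.~Boyanovsky, arXiv:hep-ph/0505186.

\bibitem{Miura}
K.~Miura, Y.~Hidaka, D.~Satow, T.~Kunihiro, arXiv:1306.1701.

\end{thebibliography}
\end{document}
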